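\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A Short Proof of the Riccati Equation for the Map Asymptotics Constants $p_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By comparing the average characteristic polynomials of a real and a complex Wishart ensemble, we show that the generating series for rooted non-orientable maps
satisfies a first order quadratic differential equation whose coefficients come from the series for orientable maps. The leading singular terms of this equation give
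the Riccati equation for the constants $p_g$ which was conjectured by Garoufalidis and Mari\~no and first proved by Carrell. The proof uses neither an
integrable hierarchy nor a structure theorem for the series of fixed genus.
\end{abstract}

\maketitle

\section{Introduction}

By a map we mean a connected graph, possibly with loops and multiple edges, drawn on a closed connected surface so that each face is an open disc. It is rooted by choosing
an edge, a direction along that edge and a side of it, and rooted maps are counted up to homeomorphism. A surface has type $g$ if its Euler characteristic is $2-2g$.
Write $T_g(n)$, for $g = 0,1,2,\dots$, and $P_g(n)$, for $g = \frac12, 1, \frac32, \dots$, for the numbers of rooted maps with $n$ edges on the orientable and on the non-orientable
surface of type $g$. The map with one vertex and no edges is included, so $T_0(0) = 1$.

Bender and Canfield~\cite{BC86} proved that there are positive constants $t_g$ and $p_g$ such that, for fixed $g$ and $n \to \infty$,
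\begin{equation}\label{BC}
	T_g(n) \sim t_g n^{5(g-1)/2} 12^n, \qquad P_g(n) \sim p_g n^{5(g-1)/2} 12^n,
\end{equation}
and Gao~\cite{G93} found the same constants in many other families of maps. From a recurrence of Goulden and Jackson~\cite{GJ08} for triangulations,
Bender, Gao and Richmond~\cite{BGR08} obtained a quadratic recurrence for $t_g$. Garoufalidis, L\^e and Mari\~no~\cite{GLM08} recognized it as the Painlev\'e I equation
$u^2 - \frac16 u'' = z$ for the formal series
\[ u(z) = z^{1/2} \sum_{g \geq 0} u_g z^{-5g/2}, \qquad u_g = -2^{g-2} \Gamma\left( \frac{5g-1}{2} \right) t_g. \]

The non-orientable counterpart was conjectured by Garoufalidis and Mari\~no~\cite[Conjecture 1]{GM10}, who were guided by the work of Br\'ezin and Neuberger~\cite{BN91} and of
Harris and Martinec~\cite{HM90} on real symmetric matrix models. It was proved by Carrell~\cite{C14}, and our purpose is to give a simpler proof.

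\begin{thm}[Carrell~\cite{C14}]\label{MainTheorem}
	The formal series
	\[ v(z) = z^{1/4} \sum_{m \geq 0} v_m z^{-5m/4}, \qquad v_m = 2^{\frac{m-3}{2}} \Gamma\left( \frac{5m-1}{4} \right) p_{\frac{m+1}{2}}, \]
	satisfies
	\[ 2v' - v^2 + 3u = 0. \]
\end{thm}

This equation determines every $p_g$. By \cite[Theorem 1]{GM10} it also gives their expansion for large $g$ to all orders, up to one Stokes constant.

The proof in \cite{C14} starts from the BKP equation and derives a cubic equation for locally orientable triangulations. It then establishes the form of the series of each
fixed type, extracts a fifth order differential equation for their leading coefficients, and returns to $p_g$ through Gao's asymptotics for triangulations. Bonzom, Chapuy and
Do{\l}\k{e}ga~\cite{BCD22} later obtained exact recurrences for general maps, also from the BKP hierarchy.

We show instead that a quadratic first order equation already holds before any limit is taken. Let
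\[ T(x,y) = \sum_{g,n} T_g(n)\, x^n y^{n+2-2g}, \qquad P(x,y) = \sum_{g,n} P_g(n)\, x^n y^{n+2-2g}, \]
so that $x$ marks edges and $y$ marks both vertices and faces. In each series the coefficient of $x^n$ is a polynomial in $y$. Throughout, $D = 1 + 2x\del_x$ is the operator
which multiplies $x^n$ by $2n+1$.

\begin{thm}\label{ExactTheorem}
	The series $T = T(x,y)$ and $P = P(x,y)$ satisfy
	\begin{equation}\label{Exact}
		\frac{P}{x} = DT + 2DP + P^2 + 2\bigl( T(x,y) - T(x,y-1) \bigr) P.
	\end{equation}
\end{thm}

We do not know of an earlier appearance of \eqref{Exact}. It is a quadratic recurrence for $P_g(n)$, as requested in \cite[Problem 2]{GM10}, with the orientable numbers as input.
It also concerns the very numbers which define $t_g$ and $p_g$, so Theorem~\ref{MainTheorem} can be deduced from it using only \eqref{BC} and Tutte's formula for $T_0(n)$.

The mechanism behind \eqref{Exact} is that the skew orthogonal polynomials of a real ensemble have short expansions in the orthogonal polynomials of a complex one.
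This idea is due to Br\'ezin and Neuberger~\cite{BN91}, and was developed by Adler and van Moerbeke~\cite{AM02} and by Adler, Forrester, Nagao and van Moerbeke~\cite{AFNM00}.
Benassi and Dell'Atti~\cite{BD26} have recently studied two-term expansions of this kind for a quartic Freud weight. What we add is the observation that, for a suitable weight,
the first three coefficients of one such expansion already contain \eqref{Exact}. Passing from an exact equation to its leading asymptotics is the strategy of \cite{BGR08} and
\cite{C14}, and general maps were reached through bipartite quadrangulations in the orientable case by Carrell and Chapuy~\cite{CC15}.

In Section 2 we express the first three coefficients of two average characteristic polynomials in terms of $T$ and $P$. In Section 3 we relate these polynomials and
prove Theorem~\ref{ExactTheorem}. In Section 4 we let $x$ tend to $\frac{1}{12}$ and obtain Theorem~\ref{MainTheorem}.

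\section{Wishart Matrix Integrals and Rooted Maps}

For $\be \in \{1,2\}$ and real $x \leq 0$, consider the weight
\[ \rho_\be(\xi) = \xi^{\be/2 - 1} \exp\left( -\frac{\be}{2} \xi + \frac{\be x}{4} \xi^2 \right), \qquad \xi > 0. \]
Note that $\rho_2(\xi) = \xi \rho_1(\xi)^2$. Let $\Delta(\la) = \prod_{i<j} (\la_j - \la_i)$ and $s_k = \sum_i \la_i^k$. For a symmetric polynomial $f$ in $N \geq 1$ variables put
\[ \langle f \rangle = \langle f \rangle_{\be,N} = \frac{1}{Z_{\be,N}(x)} \int_{0 < \la_1 < \cdots < \la_N} f(\la)\, \Delta(\la)^\be \prod_{i=1}^N \rho_\be(\la_i) \, d\la, \]
where $Z_{\be,N}(x)$ is chosen so that $\langle 1 \rangle = 1$. By dominated convergence, these integrals are smooth functions of $x \in (-\infty,0]$ and may be differentiated under
the integral sign. When we equate such a function with a formal power series, we mean that the series is its Taylor series at $0$. Taking Taylor series respects sums, products and
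derivatives.

Let $X$ be an $N \times N$ matrix of independent centred Gaussian entries with $\mathbb{E}|X_{ij}|^2 = 1$, real if $\be = 1$ and standard complex if $\be = 2$. It is classical that
at $x = 0$ the probability measure above is the law of the ordered eigenvalues of the Wishart matrix $W = XX^*$; see \cite[Chapter 3]{F10}. Set
\[ L_1 = T(x,N) + P(x,N), \qquad L_2 = T(x,N). \]
The next statement is the usual genus expansion (see \cite{LZ04} for the method and \cite{R11} for real Wishart matrices). We include the argument in order to fix the constants.

\begin{pro}\label{Wick}
	For $\be \in \{1,2\}$ and $N \geq 1$ we have $N^2 + x \langle s_2 \rangle_{\be,N} = L_\be$.
\end{pro}
\begin{proof}
	We have
	\[ \frac{Z_{\be,N}(x)}{Z_{\be,N}(0)} = \sum_{n \geq 0} \frac{(\be x/4)^n}{n!}\, \mathbb{E}\bigl[ (\Tr W^2)^n \bigr], \qquad
	   \Tr W^2 = \sum_{i,a,j,b} X_{ia} \overline{X_{ja}} X_{jb} \overline{X_{ib}}. \]
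	Draw $\Tr W^2$ as an oriented square with corners $i,a,j,b$ in this order, the row indices black and the column indices white, so that its sides are the four factors.
	By Wick's formula, $\mathbb{E}[(\Tr W^2)^n]$ is a sum over the ways of gluing the sides of $n$ labelled squares in pairs, black to black and white to white. Each gluing contributes
	a factor $N$ for each of its vertices. For $\be = 1$ all pairings occur. For $\be = 2$ a factor $X$ must be paired with a factor $\overline{X}$, which says exactly that the gluing is
	compatible with the orientations of the squares. Taking the logarithm retains the connected gluings.

	Root a connected gluing at the side $ia$ of the first square, directed away from $i$. The result is a rooted bipartite quadrangulation with $n$ faces and a black root vertex,
	orientable if $\be = 2$. Each of these arises from $(n-1)!\,(4/\be)^{n-1}$ gluings. Indeed, a rooted map has no non-trivial automorphism, and we must label the non-root faces and identify each
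	with the model square; four identifications preserve the colours, and two of them also preserve the orientation.

	Finally, drawing the black diagonal of every face is Tutte's bijection from these quadrangulations to rooted maps with $n$ edges on the same surface. The vertices of the quadrangulation
	become the vertices and faces of the map. Hence
	\[ \log \frac{Z_{\be,N}(x)}{Z_{\be,N}(0)} = \frac{\be}{4} \sum_{n \geq 1} \frac{x^n}{n}\, [x^n] L_\be. \]
	Applying $x\del_x$ gives $\frac{\be x}{4} \langle s_2 \rangle = \frac{\be}{4}(L_\be - N^2)$.
\end{proof}

The average characteristic polynomial is
\[ Q_{\be,N}(\xi) = \Bigl\langle \prod_{i=1}^N (\xi - \la_i) \Bigr\rangle_{\be,N} = \xi^N - \langle s_1 \rangle \xi^{N-1} + \frac{\langle s_1^2 \rangle - \langle s_2 \rangle}{2} \xi^{N-2} - \cdots. \]

\begin{pro}\label{Coefficients}
	For $\be \in \{1,2\}$ and $N \geq 1$,
	\[ Q_{\be,N}(\xi) = \xi^N - L_\be \xi^{N-1} + \frac12 \left( L_\be^2 + \frac{2}{\be} D L_\be - \frac{L_\be - N^2}{x} \right) \xi^{N-2} - \cdots. \]
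\end{pro}
\begin{proof}
	Let $f$ be homogeneous of degree $d$. The form $\Delta(\la)^\be \prod_i \la_i^{\be/2-1} d\la$ is homogeneous of degree $\be N^2/2$. So substituting $c\la$ for $\la$ in the integral
	defining $\langle f \rangle$, and differentiating at $c = 1$, gives
	\[ \langle s_1 f \rangle = \left( N^2 + \frac{2d}{\be} \right) \langle f \rangle + x \langle s_2 f \rangle. \]
	With $f = 1$, Proposition~\ref{Wick} shows that $\langle s_1 \rangle = L_\be$. Now take $f = s_1$ and use
	$\del_x \langle s_1 \rangle = \frac{\be}{4}\bigl( \langle s_2 s_1 \rangle - \langle s_2 \rangle \langle s_1 \rangle \bigr)$ to get
	\[ \langle s_1^2 \rangle = \left( N^2 + \frac{2}{\be} \right) L_\be + (L_\be - N^2) L_\be + \frac{4}{\be} x \del_x L_\be = L_\be^2 + \frac{2}{\be} D L_\be. \]
	The remaining average $\langle s_2 \rangle$ is given by Proposition~\ref{Wick}.
\end{proof}

\section{A Quadratic Differential Equation for Non-Orientable Maps}

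Heine's formula \cite[Section 2.2]{S75} states that $Q_{2,N}$ is the monic orthogonal polynomial of degree $N$ for the weight $\rho_2$ on $(0,\infty)$. We show that $Q_{1,N}$
satisfies all but the last of the same orthogonality relations.

For even $N$, $Q_{1,N}$ is a skew orthogonal polynomial~\cite{E01}, and the following lemma is an instance of the formalism of \cite{BN91,AM02,AFNM00}. The direct proof below integrates
a determinant over an ordered region, in the manner of de Bruijn~\cite{dB55}, and needs no pfaffians.

\begin{lem}\label{Quasi}
	For $x \leq 0$ and integers $0 \leq k \leq N-2$,
	\[ \int_0^\infty \xi^k Q_{1,N}(\xi) \rho_2(\xi) \, d\xi = 0. \]
\end{lem}
\begin{proof}
	The function $G(\xi) = \xi^{k+1} \rho_1(\xi)$ vanishes at $0$ and at $\infty$, and
	\[ G'(\xi) = \left( \bigl(k + \tfrac12\bigr) \xi^k - \tfrac12 \xi^{k+1} + \tfrac{x}{2} \xi^{k+2} \right) \rho_1(\xi) \]
	is a linear combination of $\rho_1, \xi\rho_1, \dots, \xi^N \rho_1$. So the determinant formed by evaluating the functions $G', \rho_1, \xi\rho_1, \dots, \xi^N\rho_1$ at any points
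	$\mu_0, \dots, \mu_{N+1}$ is zero. Write $\Omega(\la) = \Delta(\la) \prod_i \rho_1(\la_i)$, in any number of variables. Expanding the determinant along the values of $G'$ gives
	\[ \sum_{m=0}^{N+1} (-1)^m G'(\mu_m)\, \Omega(\mu_0, \dots, \widehat{\mu_m}, \dots, \mu_{N+1}) = 0, \]
	where a hat marks an omitted variable.

	Integrate this over $0 < \mu_0 < \cdots < \mu_{N+1}$; every term is absolutely integrable. In the $m$th term, call the variables other than $\mu_m$ by the names $\la_0 < \cdots < \la_N$,
	and integrate over $\mu_m$ first. This replaces $G'(\mu_m)$ by $G(\la_m) - G(\la_{m-1})$, where $\la_{-1} = 0$ and $\la_{N+1} = \infty$. Each $G(\la_j)$ with $0 \leq j \leq N$ then occurs twice with the
	sign $(-1)^j$, and so
	\begin{equation}\label{Alternating}
		\sum_{j=0}^N \int_{0 < \la_0 < \cdots < \la_N} (-1)^j G(\la_j)\, \Omega(\la_0, \dots, \la_N) \, d\la = 0.
	\end{equation}
	In the $j$th term put $\xi = \la_j$. Since $G\rho_1 = \xi^k \rho_2$, and since $N-j$ of the other variables are larger than $\xi$, the integrand is
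	\[ (-1)^N \xi^k \rho_2(\xi) \prod_{i \neq j} (\xi - \la_i) \cdot \Omega(\la_0, \dots, \widehat{\la_j}, \dots, \la_N). \]
	This is the same function of $\xi$ and of the $N$ other ordered variables for every $j$. As $j$ varies, $\xi$ runs through the $N+1$ intervals into which those variables cut $(0,\infty)$.
	The left side of \eqref{Alternating} is therefore $(-1)^N Z_{1,N}(x)$ times the integral in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ExactTheorem}]
	Let $N \geq 2$, and expand the monic polynomial $Q_{1,N}$ in the orthogonal polynomials for $\rho_2$. By Lemma~\ref{Quasi} and Heine's formula,
	\[ Q_{1,N} = Q_{2,N} - c(x)\, Q_{2,N-1} \]
	for some $c(x)$. We compare coefficients using Proposition~\ref{Coefficients}, with $T$ and $P$ evaluated at $y = N$. The coefficient of $\xi^{N-1}$ gives $c = L_1 - L_2 = P$.
	Twice the coefficient of $\xi^{N-2}$ then gives
	\[ (T+P)^2 + 2D(T+P) - \frac{T+P-N^2}{x} = T^2 + DT - \frac{T - N^2}{x} + 2P\, T(x,N-1), \]
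	which is \eqref{Exact} at $y = N$. The coefficient of each power of $x$ on either side of \eqref{Exact} is a polynomial in $y$, and these polynomials agree at every integer $N \geq 2$.
\end{proof}

\begin{rmk}
	Starting from $T = y^2 + 2y^3 x + (9y^4 + y^2)x^2 + \cdots$, equation \eqref{Exact} produces
	\[ P = y^2 x + (10y^3 + 4y^2) x^2 + (98y^4 + 84y^3 + 41y^2) x^3 + \cdots. \]
	For example, the numbers $1, 10, 98$ count rooted maps on the projective plane, and $4, 84$ count those on the Klein bottle.
\end{rmk}

\section{Asymptotic Behaviour}

From now on $x$ is real with $0 < x < \frac{1}{12}$, we put $\ep = 1 - 12x$, and all limits in $x$ are taken as $\ep \to 0^+$. The only analytic tool we need is the following standard Abelian lemma.

\begin{lem}\label{Abel}
	Suppose that $[x^n] F = (c + o(1))\, n^{\al - 1} 12^n$, where $c$ may be zero. If $\al > 0$ then $\ep^\al F(x) \to c\,\Gamma(\al)$. If $-1 < \al < 0$ then
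	$\ep^\al \bigl( F(x) - F(\frac{1}{12}) \bigr) \to c\,\Gamma(\al)$.
\end{lem}
\begin{proof}
	For $\al > 0$ the coefficients of $(1-12x)^{-\al}$ are positive and asymptotic to $n^{\al-1} 12^n / \Gamma(\al)$. Those of $F - c\,\Gamma(\al)(1-12x)^{-\al}$ are of smaller order, so this
	difference is $o(\ep^{-\al})$. For $-1 < \al < 0$ the series $F$ converges absolutely at $\frac{1}{12}$. The first case gives $F' = (12c\,\Gamma(\al+1) + o(1))\ep^{-\al-1}$, which we integrate
	from $x$ to $\frac{1}{12}$.
\end{proof}

To sort the terms of \eqref{Exact} by type, define
\begin{gather*}
	A = w P(xw, w^{-1}), \qquad R = w^2 DT(xw, w^{-1}), \\
	B = 2w \bigl( T(xw, w^{-1}) - T(xw, w^{-1} - 1) \bigr).
\end{gather*}
These are formal power series in $w$. We denote the coefficient of $w^m$ by a subscript $m$, and we agree that $T_{m/2}(n)$, $t_{m/2}$ and $u_{m/2}$ are zero when $m$ is odd. Then
\begin{gather*}
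	[x^n] A_m = P_{\frac{m+1}{2}}(n), \qquad [x^n] R_m = (2n+1) T_{\frac{m}{2}}(n), \\
	[x^n] B_m = 2 (-1)^m \sum_{0 \leq g \leq m/2} \binom{n+2-2g}{m+1-2g} T_g(n),
\end{gather*}
the sum being over integers $g$. By \eqref{BC} all of these series converge for $|x| < \frac{1}{12}$. Making the substitution $(x,y) \mapsto (xw, w^{-1})$ in \eqref{Exact} and multiplying by $w^2$ gives
\[ A/x = R + 2wDA + A^2 + BA. \]
In terms of $a = A - 2$, $r = R - 4$ and $b = B - 8$, and since $1/x = 12 + \ep/x$, this reads
\begin{equation}\label{Centred}
	2wDA + a^2 + r + 2b = \frac{\ep}{x} A - ab.
\end{equation}

\begin{pro}\label{Limits}
	For all $m \geq 0$ in the first two lines, and all $m \geq 1$ in the third,
	\begin{align*}
		\lim \ep^{\frac{5m-1}{4}} a_m &= 2^{\frac{3-m}{2}} v_m, \\
		\lim \ep^{\frac{5m-2}{4}} r_m = \lim \ep^{\frac{5m-2}{4}} b_m &= -2^{3 - \frac{m}{2}} u_{m/2}, \\
		\lim \ep^{\frac{5m-2}{4}}\, 2DA_{m-1} &= 2^{3 - \frac{m}{2}}\, \frac{5m-6}{2}\, v_{m-1}.
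	\end{align*}
\end{pro}
\begin{proof}
	The term of index $g$ in the sum for $[x^n]B_m$ is $O(n^{m + (g-3)/2} 12^n)$, and this exponent is less than $\frac{5m-6}{4}$ unless $g = m/2$. Thus \eqref{BC} gives
	\begin{align*}
		[x^n] A_m &= \bigl( p_{\frac{m+1}{2}} + o(1) \bigr)\, n^{\frac{5m-1}{4} - 1} 12^n, \\
		[x^n] R_m, \ [x^n] B_m &= \bigl( 2t_{\frac{m}{2}} + o(1) \bigr)\, n^{\frac{5m-2}{4} - 1} 12^n, \\
		[x^n]\, 2DA_{m-1} &= \bigl( 4p_{\frac{m}{2}} + o(1) \bigr)\, n^{\frac{5m-2}{4} - 1} 12^n.
	\end{align*}
	For $m \geq 1$ the claims now follow from the first case of Lemma~\ref{Abel} and the definitions of $u_g$ and $v_m$. In the third line we use
	$4\Gamma(\frac{5m-2}{4}) = (5m-6)\Gamma(\frac{5m-6}{4})$.

	For $m = 0$ they follow from the second case, once we know that $a_0$, $r_0$ and $b_0$ vanish at $x = \frac{1}{12}$, where all three converge absolutely. Tutte's formula~\cite{T63} is
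	$T_0(n) = 2 \cdot 3^n C_n/(n+2)$, with $C_n = \frac{1}{n+1}\binom{2n}{n}$ the Catalan number. It gives $[x^n]R_0 = 3^n C_{n+1}$ and $[x^n]B_0 = 4 \cdot 3^n C_n$. Since
	$\sum_{n \geq 0} C_n 4^{-n} = 2$, we find $R_0(\frac{1}{12}) = 4$ and $B_0(\frac{1}{12}) = 8$. So $r_0$ and $b_0$ vanish at $\frac{1}{12}$, and letting $\ep \to 0^+$ in the coefficient of $w^0$ in
	\eqref{Centred} leaves $a_0(\frac{1}{12})^2 = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
	Fix $m \geq 0$, take the coefficient of $w^m$ in \eqref{Centred}, and multiply it by $\ep^{(5m-2)/4}$. By Proposition~\ref{Limits} we have $A_m = O(\ep^{-5m/4})$ and
	$a_i b_{m-i} = O(\ep^{-(5m-3)/4})$, so the right side tends to zero. By the same proposition the left side tends to
	\[ 2^{3 - \frac{m}{2}} \left( \frac{5m-6}{2}\, v_{m-1} + \sum_{i=0}^m v_i v_{m-i} - 3u_{m/2} \right), \]
	where $v_{-1} = 0$. The expression in parentheses is therefore zero for every $m$. It is the coefficient of $z^{(2-5m)/4}$ in $-2v' + v^2 - 3u$, and no other powers of $z$ occur in this series.
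\end{proof}

\end{document}
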